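# A Short Convergence Proof for Online Inference with Multi-modal Likelihood Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider i.i.d. observations $(Y_t)_{t\ge1}$ and a model $\{f_\theta,\ \theta\in\mathbb R^d\}$ whose expected log-likelihood may have several modes. The main theorem of Gerber and Heine (2021) states that their online algorithm learns the global maximizer almost surely, at rate $\log(t)^{(1+\varepsilon)/2}t^{-1/2}$. We give a short, elementary proof of this rate. It dispenses with two of the five original assumptions, makes the required support size explicit, and controls the whole support of the perturbed posterior distribution. The proof uses one tail condition that is absent from the original statement and is automatic for well-specified models. This addition cannot be avoided: we give a counterexample to the statement as printed, and we show that the condition is necessary for all admissible versions of the algorithm to converge.

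## 1 Introduction

Consider i.i.d. observations $(Y_t)_{t\ge1}$ in a measurable space $\mathcal Y$, and probability densities $\{f_\theta,\ \theta\in\mathbb R^d\}$ with respect to a $\sigma$-finite measure $\mathrm dy$. The model need not contain the law of $Y_1$. The aim is to estimate the unique maximizer $\theta_\star$ of $\theta\mapsto\mathbb E[\log f_\theta(Y_1)]$ at a bounded cost per observation.

Averaged stochastic approximation does this at rate $t^{-1/2}$ (Polyak and Juditsky, 1992), but under conditions that exclude local maxima. To allow for these, Gerber and Heine (2021), henceforth GH, construct *perturbed posterior distributions* (PPDs) $\tilde\pi_t^N$, each supported on $N$ points. Their Theorem 1 asserts that, once $N$ exceeds a threshold,

$$
\tilde\pi_t^N\Big(\big\{\|\theta-\theta_\star\|\ge M_t\log(t)^{\frac{1+\varepsilon}2}t^{-\frac12}\big\}\Big)\to0\quad\mathbb P\text{-a.s., for every }M_t\to\infty. \tag{1}
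$$

Gerber and Douc (2022) later proposed a particle filter that remains implementable in high dimension, and proved consistency in probability of the distributions it approximates. We know of no proof of (1) other than the original one.

We give a self-contained proof of (1) from Taylor's formula, Chebyshev's inequality, the law of large numbers and the Borel–Cantelli lemmas. It uses no posterior contraction theorem, no exponential moment and no property of the maximum likelihood estimator.

The statement itself needs one correction. **Under the five assumptions listed by GH, (1) can fail for every $N$** (Proposition 1). In a misspecified model, a single rare observation can make a remote parameter value look best, and those assumptions allow this to happen infinitely often. We therefore add a tail condition, Assumption 6. For well-specified models it follows from the assumptions of GH. In general, it holds in every model for which their assumptions are met and (1) is valid for all admissible versions of the algorithm (Proposition 2).

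Statements and numbering attributed to GH are those of arXiv:1809.11108. We have not had access to the proofs in their supplement. Our comparisons rest on the outline in their Sections 2.1–2.2, and we do not identify which step of their argument the counterexample affects.

Sections 1.1–1.2 describe the argument. Section 2 recalls the algorithm and states the results, Section 3 comments on their hypotheses, and Section 4 concludes. Complete proofs are in the Supplementary Material, which follows the references.

As in GH, $f_\theta(y)>0$ for all $(\theta,y)$. We take $(\theta,y)\mapsto f_\theta(y)$ to be measurable and, as Assumption 4 presupposes, each $\log f_\theta(Y_1)$ to be integrable.

### 1.1 From Bayes updates to block log-likelihoods

The algorithm cuts the data into blocks of geometrically increasing length. On each block it applies Bayes' rule to a uniform prior on finitely many points, so only differences of block log-likelihoods matter. Near $\theta_\star$ these are described by one quadratic expansion, which holds almost surely for all late blocks. Away from $\theta_\star$ only finitely many points compete, and they are chosen before the block is observed, so a bound for one point at a time suffices.

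### 1.2 From block log-likelihoods to the convergence rate

Two intermediate goals are taken from GH: an auxiliary search eventually stays near $\theta_\star$, and it restarts the main search only finitely often. Their outline approaches the first through bounds on conditional probabilities of leaving a shrinking ball. Here both follow by induction along a fixed sample path, from the same comparison of likelihoods. The rate then requires no further probability. After the last restart the estimator moves by geometrically decreasing steps, so its distance to its limit is at most a constant times the current step bound.

## 2 The estimator $\hat\theta_t$

We write $|\cdot|$ for the maximum norm, $B_h(x)$ for the corresponding closed ball, and $F_r=\{\theta:|\theta-\theta_\star|\ge r\}$. We also set

$$
X_s(\theta)=\log\frac{f_\theta(Y_s)}{f_{\theta_\star}(Y_s)},\qquad S_n(\theta)=\sum_{s=1}^nX_s(\theta),\qquad D(\theta)=-\mathbb E[X_1(\theta)].
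$$

Thus $D(\theta)>0$ for $\theta\ne\theta_\star$.

Algorithm 3 of GH has parameters $\kappa\in(0,1)$ and $\beta,\varepsilon>0$, and integer parameters $t_1\ge1$, $N\ge2^d$, $M\ge2$. Put $t_0=0$, $c_0=1$ and, for $p\ge1$,

$$
t_{p+1}=\lceil\kappa^{-2}t_p\rceil,\qquad \epsilon_p=\Big(\frac{\log(p+1)}p\Big)^{\frac1{d+\beta}},\qquad c_p=\Big(\frac{1+\kappa}{2\kappa}\Big)^p\wedge p^{\frac{1+\varepsilon}2}.
$$

*Block $p$* consists of the $n_p=t_{p+1}-t_p$ times $t_p+1,\dots,t_{p+1}$. Its log-likelihood ratio is $\Lambda_p=S_{t_{p+1}}-S_{t_p}$.

Let $K=\lfloor N^{1/d}\rfloor$. A *grid* on $B_h(x)$ is a list of $N$ points of this cube that includes the centres of its $K^d$ congruent subcubes. Hence

$$
\theta_\star\in B_h(x)\ \Longrightarrow\ \text{every grid on }B_h(x)\text{ meets }B_{h/K}(\theta_\star). \tag{2}
$$

During block $p$ the algorithm holds an auxiliary list $\mathcal A_p$ of $N+M$ points and a main list $\mathcal M_p$ of $N$ points. The initial lists are arbitrary. The algorithm does not look ahead: the $\sigma$-field $\mathcal F_p$ generated by $Y_1,\dots,Y_{t_p}$ and by all draws up to and including those of $\mathcal A_p$ and $\mathcal M_p$ is independent of $(Y_s)_{s>t_p}$.

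### 2.1 The auxiliary PPDs

For $p\ge1$, let $\bar\vartheta_{t_p}$ maximize $\Lambda_{p-1}$ over $\mathcal A_{p-1}$. This point of largest posterior weight is all that we need from the auxiliary PPD. The new list $\mathcal A_p$ consists of:

- a grid on $B_{\epsilon_p}(\bar\vartheta_{t_p})$;
- a fresh Student's t draw, with fixed degrees of freedom and scale matrix, and with a possibly random location in a fixed compact set;
- $M-1$ *free points*, chosen by any rule that does not look ahead.

### 2.2 The main PPDs

For $t$ in block $p$, the distribution $\tilde\pi_t^N$ gives each entry $\theta$ of $\mathcal M_p$ a weight proportional to $\prod_{s=t_p+1}^tf_\theta(Y_s)$. Its mean is $\hat\theta_t$. For $p\ge1$, the list $\mathcal M_p$ is a grid on $B_{\xi_p}(x_p)$, where $q_0=0$, $\xi_0=1$ and

$$
(x_p,\xi_p,q_p)=
\begin{cases}
\big(\bar\vartheta_{t_p},\ \epsilon_p,\ 1\big)&\text{if }|\hat\theta_{t_p}-\bar\vartheta_{t_p}|>2\epsilon_p,\\[3pt]
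\big(\hat\theta_{t_p},\ \kappa\,\xi_{p-1}\,c_{q_{p-1}+1}/c_{q_{p-1}},\ q_{p-1}+1\big)&\text{otherwise.}
\end{cases}
$$

In the first case we say that there is a *restart* at $p$.

### 2.3 Convergence results

The assumptions are listed in Section 2.4. With $V$ the positive definite matrix of Assumption 3, define

$$
\lambda_-=\min_{|u|=1}u^TVu,\qquad\lambda_+=\max_{|u|=1}u^TVu,\qquad L_\star=\sqrt{\lambda_+/\lambda_-}.
$$

The constant $L_\star\ge1$ depends only on the model and on the law of $Y_1$.

**Theorem 1.** *Suppose that Assumptions 2–4 and 6 hold, and that $N\ge K_{\kappa,\star}^d$, where $K_{\kappa,\star}$ is the smallest integer larger than $L_\star/\kappa$. Then*

$$
\limsup_{t\to\infty}\ \log(t)^{-\frac{1+\varepsilon}2}t^{\frac12}\max_{\theta\in\operatorname{supp}\tilde\pi_t^N}|\theta-\theta_\star|<\infty\qquad\mathbb P\text{-a.s.}
$$

*In particular (1) holds, and the mass in (1) is zero for all large $t$.*

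Since $\hat\theta_t$ is an average of support points, we recover the rate of the estimator.

**Corollary 1.** *Under the same conditions, $|\hat\theta_t-\theta_\star|=\mathcal O\big(\log(t)^{(1+\varepsilon)/2}t^{-1/2}\big)$ almost surely.*

**Remark 1.** GH state their theorem with an unspecified $L_\star$ and under a *side condition*: almost surely, for every $p$, no coordinate of $\hat\theta_{t_p}$ or of $\bar\vartheta_{t_p}$ equals the corresponding coordinate of $\theta_\star$. They also assert it without this condition when $N\ge(2K_{\kappa,\star})^d$. Theorem 1 needs neither the side condition nor the factor 2.

The next two results justify Assumption 6 and play no part in the proof of Theorem 1. In both, $\kappa=2^{-1/2}$ and $t_1=2$, while $\beta$ and $\varepsilon$ are arbitrary.

**Proposition 1.** *There are a smooth model with $d=1$ and a law of $Y_1$ that satisfy Assumptions 1–5, and a rule for the free points, with the following property. For every $N\ge2$ and suitable initial lists, the side condition holds but (1) fails.*

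**Proposition 2.** *Suppose that Assumptions 2–4 hold and Assumption 6 does not. Then there is a deterministic sequence $(z_p)_{p\ge1}$ such that, for every $N$ and $M$, (1) fails whenever $z_p$ is among the free points of $\mathcal A_p$ for all $p\ge1$.*

So, under Assumptions 1–5, the assertion of GH without the side condition is true for a given model if and only if Assumption 6 holds. Proposition 1 shows that the side condition does not rescue it in general.

### 2.4 Assumptions on the model

Assumptions 1–5 are those of GH. The first and fifth are listed only for the sake of Proposition 1.

**Assumption 1.** On a neighbourhood of $\theta_\star$, the map $\theta\mapsto\log f_\theta(Y_1)$ is almost surely Lipschitz with constant $m(Y_1)$, where $\mathbb E[e^{s\,m(Y_1)}]<\infty$ for some $s>0$. On this neighbourhood $\mathbb E[e^{X_1(\theta)}]<\infty$.

**Assumption 2.** For each $r>0$ there are tests $\phi_t=\phi_t(Y_1,\dots,Y_t)\in\{0,1\}$ with $\mathbb E[\phi_t]\to0$ and $\sup_{\theta\in F_r}\mathbb E[(1-\phi_t)e^{S_t(\theta)}]\to0$.

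**Assumption 3.** On a neighbourhood of $\theta_\star$, the map $\theta\mapsto\log f_\theta(y)$ is three times continuously differentiable. At $y=Y_1$ its third partial derivatives are bounded there by an integrable variable $\ddot m(Y_1)$. Its gradient at $\theta_\star$ has a finite, invertible second moment matrix. Its Hessian at $\theta_\star$ has expectation $-V$, with $V$ positive definite.

**Assumption 4.** $\sup_\theta\big|t^{-1}\sum_{s=1}^t\log f_\theta(Y_s)-\mathbb E[\log f_\theta(Y_1)]\big|\to0$ in probability.

**Assumption 5.** The maximum likelihood estimator over some closed ball with $\theta_\star$ in its interior equals $\theta_\star+\mathcal O_{\mathbb P}(t^{-1/2})$.

**Assumption 6.** For each $r>0$, the non-increasing function

$$
G_r(u)=\sup_{\theta\in F_r}\mathbb P\big(X_1(\theta)>uD(\theta)\big)
$$

is integrable on $(0,\infty)$.

## 3 Discussion

### 3.1 The tail condition

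Suppose that the maximum is well separated, that is, $\delta_r:=\inf_{F_r}D>0$ for all $r>0$. Suppose also that some function $g$, with $g(Y_1)>0$ almost surely, satisfies

$$
C:=\sup_\theta\mathbb E[(f_\theta/g)(Y_1)]<\infty,\qquad\mathbb E[\log^+(g/f_{\theta_\star})(Y_1)]<\infty.
$$

Markov's inequality then gives

$$
G_r(u)\le Ce^{-u\delta_r/2}+\mathbb P\big(\log(g/f_{\theta_\star})(Y_1)>u\delta_r/2\big),
$$

so Assumption 6 holds. One can take $g=1$ if the densities are uniformly bounded. One can take the true density of $Y_1$ if its Kullback–Leibler divergence from $f_{\theta_\star}$ is finite.

For a well-specified model nothing has to be checked. There $\mathbb E[e^{X_1(\theta)}]=1$, so $g=f_{\theta_\star}$ is admissible. Separation follows from the classical Hellinger affinity argument. By the inequalities of Jensen and Cauchy–Schwarz,

$$
e^{-tD(\theta)/2}\le\mathbb E[e^{S_t(\theta)/2}]\le\mathbb E[\phi_t]^{1/2}+\mathbb E[(1-\phi_t)e^{S_t(\theta)}]^{1/2},
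$$

and by Assumption 2 there is a $t$ for which the right side is at most $1/2$ throughout $F_r$.

### 3.2 The parameters $N$ and $\varepsilon$

The constant $L_\star^2$ is at most $d$ times the condition number of $V$. For $d=1$ we have $L_\star=1$, so $N=2$ suffices whenever $\kappa>1/2$. This agrees with the experiment in Section 4.2 of GH.

The positivity of $\varepsilon$ enters the proof of Theorem 1 only through the convergence of $\sum_pp^{-1-\varepsilon}$, which lets a second moment of the score give an almost sure bound.

## 4 Conclusion

The convergence of the PPDs rests on one fact: in every late block, a support point close to $\theta_\star$ outweighs all the points that are sufficiently farther away. Locally this follows from smoothness, while globally it requires the tail condition. That condition is sharp over the class of all exploration rules, though a particular rule may need less. We have not considered the variants of the algorithm mentioned in Section 2.5 of GH.

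---

# Supplementary Material

## S1 Proof of Theorem 1

Put $\rho_p=\kappa^pp^{(1+\varepsilon)/2}$. For $p\ge1$ we have $0\le\kappa^{2p+2}t_{p+1}-\kappa^{2p}t_p\le\kappa^{2p+2}$. Hence

$$
t_p\asymp n_p\asymp\kappa^{-2p},\qquad n_p\rho_p^2\asymp p^{1+\varepsilon},\qquad\rho_p\asymp\log(t)^{\frac{1+\varepsilon}2}t^{-\frac12}\ \text{ for }t\text{ in block }p. \tag{3}
$$

Since $t_{p+1}=\mathcal O(n_p)$, the strong law of large numbers also applies to averages over blocks.

We use Assumption 2 only through its consequence

$$
\mathbb P(S_t(\theta)>-1)\le\mathbb E[\phi_t]+e\,\mathbb E[(1-\phi_t)e^{S_t(\theta)}]\to0\quad\text{uniformly on }F_r. \tag{4}
$$

### S1.1 The likelihood of a block

The first lemma is the classical expansion (van der Vaart, 1998, Section 5.6), taken along blocks.

**Lemma 1.** *Under Assumption 3, for every $\eta>0$ there is $r>0$ such that, almost surely, for all large $p$ and all $|u|\le r$,*

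$$
\big|2\Lambda_p(\theta_\star+u)/n_p+u^TVu\big|\le\eta\,(|u|^2+\rho_p^2).
$$

*Proof.* Let $\bar s_p$ and $\bar H_p$ be the averages over block $p$ of the gradient and the Hessian of $\log f_\theta(Y_s)$ at $\theta_\star$. Let $\bar m_p$ be the average of $\ddot m(Y_s)$. For $u$ in a fixed neighbourhood of $0$, Taylor's formula gives

$$
\big|2\Lambda_p(\theta_\star+u)/n_p-2u^T\bar s_p-u^T\bar H_pu\big|\le d^3\bar m_p|u|^3 .
$$

Taking expectations and using $D\ge0$ shows that $\mathbb E[\bar s_p]=0$. Hence $\mathbb E|\bar s_p|^2=\mathcal O(1/n_p)$, and (3) gives $\mathbb E\sum_p|\bar s_p|^2/\rho_p^2<\infty$. So $|\bar s_p|=o(\rho_p)$ almost surely, and therefore $2|u^T\bar s_p|\le o(1)(|u|^2+\rho_p^2)$.

By the strong law, $\bar H_p\to-V$ and $\bar m_p\to\mathbb E[\ddot m(Y_1)]$. It remains to take $r$ small enough that $d^3r\,\mathbb E[\ddot m(Y_1)]\le\eta/2$. ∎

The second lemma uses truncation along a geometric sequence, as in Etemadi's (1981) proof of the strong law.

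**Lemma 2.** *Under Assumptions 2, 4 and 6, for every $r>0$ there is $\delta>0$ such that, almost surely, for all large $p$,*

$$
\Lambda_p(\theta)\le-\delta n_p/4\quad\text{for all }\theta\in\mathcal A_p\cap F_r.
$$

*Proof.* Write $G=G_r$ and $I=\int_0^\infty G$. Fix $\theta\in F_r$; no constant below depends on it. The variables $R_s=X_s(\theta)/D(\theta)$ have mean $-1$ and satisfy $\mathbb P(R_s>u)\le G(u)$, so $\mathbb E|R_s|\le2I+1$. By (4), for a suitable $t$,

$$
1/2\le\mathbb E|S_t(\theta)|\le t(2I+1)D(\theta).
$$

Thus $D\ge\delta$ on $F_r$ for some $\delta>0$.

We next truncate $R_s$ from below. Choose $\alpha\in(0,1/8]$ with $\int_0^\infty(G\wedge\alpha)\le1/8$. Choose $m$ by Assumption 4, and then $b>0$ by Markov's inequality, so that the event

$$
E=\{R_1+\dots+R_m>-3m/4\}\cup\{\min_{s\le m}R_s<-b\}
$$

has probability at most $\alpha$. Off $E$, the average of the $m$ variables $R_s\vee(-b)$ is at most $-3/4$. Moreover $\mathbb E[R_s^+\mathbf 1_E]\le\int_0^\infty(G\wedge\alpha)$. Therefore

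$$
\mathbb E[R_1\vee(-b)]\le-\tfrac34\cdot\tfrac78+\tfrac18<-\tfrac12 .
$$

For $n\ge1$ put $R_s'=(R_s\vee(-b))\wedge n$ and $J(n)=2\int_0^nuG(u)\,\mathrm du$. Then $\mathbb E[R_s']\le-1/2$ and $\mathbb E[(R_s')^2]\le b^2+J(n)$. Also $R_s\le R_s'$ unless $R_s>n$, and $n^2G(n)\le J(n)$. Chebyshev's inequality gives

$$
\mathbb P\big(S_n(\theta)>-\delta n/4\big)\le nG(n)+\mathbb P\Big(\sum_{s=1}^nR_s'>-\frac n4\Big)\le\frac{16b^2+17J(n)}n .
$$

By (3), the sum $\sum_{p:\,n_p\ge u}u/n_p$ is bounded in $u$. Since $I<\infty$, the right side above is therefore summable along $n=n_p$. Given $\mathcal F_p$, the bound applies to $\Lambda_p(\theta)$ for each of the at most $N+M$ points of $\mathcal A_p\cap F_r$. The Borel–Cantelli lemma concludes. ∎

From now on the hypotheses of Theorem 1 are in force, so $K>L_\star/\kappa$.

**Lemma 3.** *Almost surely, for all large $p$:*

1. *if $\mathcal A_p$ meets $B_{\epsilon_p/K}(\theta_\star)$, then $|\bar\vartheta_{t_{p+1}}-\theta_\star|\le\epsilon_{p+1}$;*
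2. *if $|x_p-\theta_\star|\le\xi_p$ and $\rho_p\le\xi_p\le\epsilon_{p+1}/\kappa$, then $|\hat\theta_{t_{p+1}}-\theta_\star|\le\kappa\xi_p$.*

*Proof.* Fix $\gamma\in(L_\star/K,\kappa)$, define $\eta>0$ by $6\eta=\lambda_-\gamma^2-\lambda_+/K^2$, and take $r$ from Lemma 1. Let $p$ be large and let $h\in[\rho_p,\epsilon_{p+1}/\kappa]$, so that $2h\le r$. If $|\theta'-\theta_\star|\le h/K$ and $\gamma h\le|\theta-\theta_\star|\le r$, Lemma 1 gives

$$
2\Lambda_p(\theta')/n_p\ge-(\lambda_+/K^2+2\eta)h^2,\qquad2\Lambda_p(\theta)/n_p\le-(\lambda_-\gamma^2-2\eta)h^2 .
$$

Since $h\le\epsilon_{p+1}/\kappa\to0$, Lemma 2 extends the second inequality to all $\theta\in\mathcal A_p\cap F_r$. In both cases

$$
\Lambda_p(\theta)-\Lambda_p(\theta')\le-\eta n_ph^2\le-\eta n_p\rho_p^2 . \tag{5}
$$

For part 1 take $h=\epsilon_p$, which is in the permitted range for large $p$. By (5), every maximizer of $\Lambda_p$ over $\mathcal A_p$ lies within $\gamma\epsilon_p\le\epsilon_{p+1}$ of $\theta_\star$.

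For part 2 take $h=\xi_p$. The list $\mathcal M_p$ lies in $B_{2h}(\theta_\star)$, and by (2) it contains a point $\theta'$ as above. So (5) gives

$$
|\hat\theta_{t_{p+1}}-\theta_\star|\le\gamma h+2hNe^{-\eta n_p\rho_p^2}.
$$

By (3), this is at most $\kappa h$ for large $p$. ∎

### S1.2 The auxiliary PPDs

On $B_1(\theta_\star)$ the Student's t density is bounded away from zero, uniformly over locations in a compact set. Given $\mathcal F_{p-1}$, the list $\mathcal A_p$ therefore meets $B_{\epsilon_p/K}(\theta_\star)$ with probability at least a constant times $\epsilon_p^d$. As $\sum_p\epsilon_p^d=\infty$, this happens infinitely often almost surely, by the conditional Borel–Cantelli lemma.

If it happens at a large $p$, then part 1 of Lemma 3 and (2) show that it also happens at $p+1$. By induction, almost surely,

$$
|\bar\vartheta_{t_p}-\theta_\star|\le\epsilon_p\quad\text{for all large }p. \tag{6}
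$$

### S1.3 The main PPDs

Fix a sample path on which Lemma 3 and (6) hold. The rest of the proof is deterministic.

*The radii.* Since $c_0=c_1=1$, the recursion for $\xi_p$ gives

$$
\xi_p=\begin{cases}\epsilon_j\,\kappa^{p-j}c_{p-j+1}&\text{if the last restart up to }p\text{ is at }j,\\ \kappa^pc_p&\text{if there is no restart up to }p.\end{cases} \tag{7}
$$

In the first case, as soon as $j$ exceeds a fixed constant,

$$
\rho_p\le\xi_p\le\epsilon_{p+1}/\kappa. \tag{8}
$$

Indeed, $c_q\ge C^{-1}q^{(1+\varepsilon)/2}$ for some constant $C$, and $j(p-j+1)\ge p$. Hence $\xi_p\ge C^{-1}(\epsilon_j/\rho_j)\rho_p$, where $\epsilon_j/\rho_j\to\infty$. For the upper bound, $\epsilon_{i+1}/\epsilon_i\to1$ gives

$$
\kappa\xi_p\le\epsilon_j\Big(\frac{1+\kappa}2\Big)^{p+1-j}\le\epsilon_{p+1}.
$$

*A late restart is the last one.* Suppose that there is a restart at a large $j$. We show by induction on $p\ge j$ that there is no restart in $(j,p]$ and that $|x_p-\theta_\star|\le\xi_p$. For $p=j$ this is (6). If it holds at $p$, then (8) and part 2 of Lemma 3 give

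$$
|\hat\theta_{t_{p+1}}-\theta_\star|\le\kappa\xi_p\le\epsilon_{p+1}.
$$

Together with (6), this excludes a restart at $p+1$. Hence $x_{p+1}=\hat\theta_{t_{p+1}}$, and $\xi_{p+1}\ge\kappa\xi_p$ because $(c_q)$ is non-decreasing. This completes the induction, so the number of restarts is finite.

*The rate.* By (7) we now have $\xi_p=\mathcal O(\rho_p)$. For large $p$ there is no restart, so $x_p=\hat\theta_{t_p}$ and, by (6), $|x_p-\theta_\star|\le3\epsilon_p\to0$. Also $|x_{p+1}-x_p|\le\xi_p$, since $x_{p+1}$ is an average of points of $B_{\xi_p}(x_p)$. As $\rho_{i+1}/\rho_i\to\kappa<1$, it follows that

$$
\max_{\theta\in\mathcal M_p}|\theta-\theta_\star|\le\xi_p+\sum_{i\ge p}\xi_i=\mathcal O(\rho_p).
$$

By (3), this proves Theorem 1. ∎

## S2 Proofs of Propositions 1 and 2

Here $t_p=n_p=2^p$ for $p\ge1$. On every sample path, $\mathcal M_p$ lies within $2\epsilon_p+\xi_p$ of $\bar\vartheta_{t_p}$. Moreover $\xi_p\to0$ by (7), because $\epsilon_j\to0$ and $\kappa^qc_q\to0$. Taking $M_t=t^{1/4}$, we see that

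$$
\text{(1) implies }\ \bar\vartheta_{t_p}\to\theta_\star\ \text{ almost surely.} \tag{9}
$$

### S2.1 Proof of Proposition 1

The example exploits the known gap between weak and strong uniform laws of large numbers when there is no integrable envelope (see Talagrand, 1987). Its weights are in the spirit of the "fair" games of Feller (1945).

*The model.* Let $Y_1=(Z_1,W_1)$ have independent components. Here $Z_1$ has the standard normal density $\varphi$, and $W_1$ takes values in $\{0\}\cup\{4,5,\dots\}$, with

$$
\mathbb P(W_1=k)=\alpha_k:=2^{-k}/k,\qquad k\ge4.
$$

Let $\omega$ be the probability measure on the same set with $\omega(\{k\})=\exp(-2^k)$ for $k\ge4$. Let $\mathrm dy$ be the product of Lebesgue measure and $\omega$.

Take a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. Put $v_\theta(0)=0$ and $v_\theta(k)=2^k\psi(\theta-k)$ for $k\ge4$, and define

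$$
f_\theta(z,w)=\varphi(z-\tanh\theta)\,e^{v_\theta(w)}/C_\theta,\qquad C_\theta=\int e^{v_\theta}\,\mathrm d\omega .
$$

For each $\theta$ at most one value $v_\theta(k)$ is non-zero, so $1\le C_\theta\le2$ and $\mathbb E[v_\theta(W_1)]\le1/4$. For $\theta\le3$ we have $v_\theta=0$ and $C_\theta=1$. Finally,

$$
\log(f_\theta/f_0)(z,w)=z\tanh\theta-\tfrac12\tanh^2\theta+v_\theta(w)-\log C_\theta . \tag{10}
$$

Hence $\theta_\star=0$ and $D(\theta)\ge\frac12\tanh^2\theta-\frac14\mathbf 1\{\theta>3\}$. In particular $\delta_r=\inf_{F_r}D>0$ for all $r>0$.

*Assumptions 1, 3 and 5.* On $[-1,1]$ the model is Gaussian with mean $\tanh\theta$. The first three derivatives of the log-density are bounded by a multiple of $1+|z|$, and $\mathbb E[e^{X_1(\theta)}]=1$. At $0$ the score is $z$ and the Hessian is $-1$. With probability tending to one, the maximum likelihood estimator over $[-1,1]$ is $\tanh^{-1}\big(t^{-1}\sum_{s\le t}Z_s\big)$. The three assumptions follow.

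*Assumption 4.* The terms of $\log f_\theta$ that involve $z$ are $-z^2/2$ and $z\tanh\theta$, and the ordinary law of large numbers handles them uniformly in $\theta$. For the term $v_\theta$, let $\hat\alpha_k$ be the frequency of $k$ among $W_1,\dots,W_t$. Fix $a>0$ and let $\log_2t>1/a$. If $2^k>t$ and $k$ has not been observed, then $2^k|\hat\alpha_k-\alpha_k|=1/k<a$. Applying Chebyshev's inequality to the $k$ with $2^k\le t$, we get

$$
\mathbb P\Big(\sup_{k\ge4}2^k|\hat\alpha_k-\alpha_k|\ge a\Big)\le\sum_{2^k\le t}\frac{4^k\alpha_k}{a^2t}+t\sum_{2^k>t}\alpha_k=\mathcal O\Big(\frac1{\log t}\Big).
$$

*Assumption 2.* Take $\phi_t=\mathbf 1\{\sup_{F_r}S_t>-\delta_rt/2\}$. Then $\mathbb E[\phi_t]\to0$ by Assumption 4, and $(1-\phi_t)e^{S_t}\le e^{-\delta_rt/2}$ on $F_r$.

*Failure of (1).* Let $M=2$, and let the free point $z_p$ be uniform on the interval of length $1/2$ centred at $p+3$. The event that $W_s=p+3$ for some $s$ in block $p$ has probability

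$$
1-(1-\alpha_{p+3})^{2^p}\sim\frac1{8p}.
$$

These events are independent, so almost surely infinitely many occur. Also, the block average of the $Z_s$ eventually lies in $[-1,1]$. When both things happen, (10) gives

$$
\Lambda_p(z_p)/n_p\ge8-1-\tfrac12-\log2>1\ge\sup_{\theta\le3}\Lambda_p(\theta)/n_p .
$$

Thus $\bar\vartheta_{t_{p+1}}>3$ infinitely often, almost surely, and (1) fails by (9).

*The side condition.* Draw the initial points independently from $\varphi$. As $d=1$ we have $N=K$, so the auxiliary grid points are deterministic translates of $\bar\vartheta_{t_p}$. A variable selected from finitely many variables with atomless laws has an atomless law. By induction, so does every $\bar\vartheta_{t_p}$.

Next, for $p\ge0$, condition on $\mathcal F_p$ and on the $W_s$ of block $p$. By (10), $\hat\theta_{t_{p+1}}$ is then a function of the Gaussian variable $\sum_sZ_s$, the sum being over the block. The derivative of this function is the covariance of $\theta$ and $\tanh\theta$ under $\tilde\pi^N_{t_{p+1}}$. It is positive, because $\mathcal M_p$ has at least two distinct points. Hence $\hat\theta_{t_{p+1}}$ also has an atomless law, and the side condition holds. ∎

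### S2.2 Proof of Proposition 2

Fix $r$ with $\int_0^\infty G_r=\infty$. Put

$$
\tau_p=p^{1+\varepsilon}=n_p\rho_p^2,\qquad a_p=\sup_{\theta\in F_r}\mathbb P\big(S_{2^p}(\theta)>\tau_p\big).
$$

Choose $z_p\in F_r$ with $\mathbb P(\Lambda_p(z_p)>\tau_p)\ge a_p/2$. Suppose that (1) holds for a version of the algorithm that uses these free points. We show that $G_r$ is then integrable, which is a contradiction.

*The sequence $(a_p)$ is summable.* By (9) and Lemma 1 with $\eta=\lambda_-\wedge1$, almost surely, for all large $p$,

$$
\Lambda_p(z_p)\le\Lambda_p(\bar\vartheta_{t_{p+1}})\le\tau_p.
$$

The events $\{\Lambda_p(z_p)>\tau_p\}$ are independent, so the second Borel–Cantelli lemma gives $\sum_pa_p<\infty$.

*The function $D$ is bounded away from zero on $F_r$.* Write $x^-=\max(-x,0)$. For real $x,y$ and $\tau\ge0$,

$$
(x+y)^-\ge(x^--\tau)\mathbf 1\{y\le\tau\}+(y^--\tau)\mathbf 1\{x\le\tau\}.
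$$

Indeed, the right side is at most $-(x+y)$ if $x,y\le\tau$, and at most $0$ otherwise. For $\theta\in F_r$ put $e_p(\theta)=\mathbb E[S_{2^p}(\theta)^-]$. Applying the inequality to the two independent halves of $S_{2^{p+1}}(\theta)$ gives

$$
e_{p+1}(\theta)\ge2\,\mathbb P\big(S_{2^p}(\theta)\le\tau\big)\,\big(e_p(\theta)-\tau\big). \tag{11}
$$

By (4), there is $p_0$ such that $\mathbb P(S_{2^p}(\theta)\le-1)\ge3/4$ for all $p\ge p_0$ and $\theta\in F_r$. So (11) with $\tau=0$ gives $e_p(\theta)\ge\frac34(\frac32)^{p-p_0}$ for $p\ge p_0$. Consequently the numbers $b_p=\tau_p/\inf_{F_r}e_p$, $p\ge p_0$, are summable. For large $p$, (11) with $\tau=\tau_p$ now gives

$$
e_{p+1}(\theta)\ge2(1-a_p)(1-b_p)\,e_p(\theta).
$$

Hence there is $\delta>0$ such that $2^{-p}e_p(\theta)\ge\delta$ for all large $p$ and all $\theta\in F_r$. By the law of large numbers in $L^1$, $2^{-p}e_p(\theta)\to D(\theta)$. Thus $D\ge\delta$ on $F_r$.

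*The function $G_r$ is integrable.* We use the second moment bound of Chung and Erdős (1952). Let $n=2^p$ be large, let $\theta\in F_r$, and put $x=n\,\mathbb P(X_1(\theta)>3nD(\theta))$. Let $Q$ be the number of $s\le n$ such that

$$
X_s(\theta)>3nD(\theta)\quad\text{and}\quad S_n(\theta)-X_s(\theta)\ge-2nD(\theta).
$$

For each $s$ these two events are independent. By Assumption 4 and $D\ge\delta$, the second has probability at least $1/2$, uniformly in $\theta$. So $\mathbb E[Q]\ge x/2$ and $\mathbb E[Q^2]\le x+x^2$. If $Q>0$ then $S_n(\theta)>n\delta\ge\tau_p$, and therefore

$$
a_p\ge\mathbb P(Q>0)\ge\frac{\mathbb E[Q]^2}{\mathbb E[Q^2]}\ge\frac x{4(1+x)}\qquad\text{whenever }x>0.
$$

Once $a_p\le1/8$, this forces $x\le8a_p$. Taking the supremum over $\theta$ gives $2^pG_r(3\cdot2^p)\le8a_p$ for all large $p$. Since $G_r$ is non-increasing and $\sum_pa_p<\infty$, it follows that $\int_0^\infty G_r<\infty$, the required contradiction. ∎
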